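# Separable equivalence, dihedral groups and defect

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the separable equivalence class of the modular group algebra of a finite $p$-group need not determine, or even bound, the order of the group. Over any field of characteristic 2, the group algebras of $D_8\times C_2$, $D_{16}\times C_2$, $D_{32}\times C_2,\dots$ are all separably equivalent. One separable equivalence class can therefore contain blocks of arbitrarily large defect. The construction is compatible with wreath products. We deduce that in characteristic 2 the group algebra of the orthogonal group $O_{2c+1}(q)$ is separably equivalent to that of the symmetric group $S_{4c+2}$, for every $c\ge1$ and every odd prime power $q$.

## 1 Introduction

One way to measure an equivalence between blocks of finite groups is to ask what it remembers about their defect groups. Morita equivalence, derived equivalence and stable equivalence of Morita type all remember the order, which can be read from the Cartan matrix. *Separable equivalence*, introduced by Kadison [Kad95] and independently by Linckelmann [Lin11b], is coarser than these, and it identifies every block with the group algebra of its defect group. Classifying blocks up to separable equivalence is thus a problem about $p$-groups. Its study goes back to Linckelmann [Lin11a], and the basic question is the following.

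**Question.** Let $k$ be a field of characteristic $p$, and let $P$ and $Q$ be finite $p$-groups such that $kP$ and $kQ$ are separably equivalent. Must $kP$ and $kQ$ be isomorphic? Must $P$ and $Q$ at least have the same order?

The evidence has pointed towards a positive answer. Over a complete discrete valuation ring of characteristic zero the orders do agree; see [Li25, theorem 1.3], which builds on arguments of Linckelmann. Over $k$, Peacock [Pea17] proved that separable equivalence preserves complexity, so that $P$ and $Q$ have the same $p$-rank, and that it preserves representation type. Extending an example from [Lin11a], he also separated the cyclic groups of orders $2$, $3$, $4$ and $5$ from all other cyclic $p$-groups. We cannot expect $P\cong Q$, since García-Lucas, Margolis and del Río [GMR22] found non-isomorphic 2-groups with isomorphic group algebras. Their examples, however, bear on neither part of the question above.

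We answer both parts in the negative. Write $D_{2^a}$ for the dihedral group of order $2^a$.

**Theorem 4:**

> Let $k$ be a field of characteristic 2, let $c\geq 1$ and let $\Sigma$ be a subgroup of $S_c$. The group algebras
> $$k\big[(D_{2^a}\wr\Sigma)\times C_2\big],\qquad a\geq 3,$$
> are pairwise separably equivalent. In particular this holds for the algebras $k[D_{2^a}\times C_2]$, $a\geq3$.

To our knowledge these are the first separably equivalent modular $p$-group algebras that are not isomorphic. The smallest pair of groups has orders 16 and 32. The wreath products in the theorem give the following consequence for classical groups.

**Theorem 5:**

> Let $k$ be a field of characteristic 2. For every $c\geq1$ and every odd prime power $q$, the algebras $kO_{2c+1}(q)$ and $kS_{4c+2}$ are separably equivalent.

The proof passes through algebras that are not group algebras. The dihedral group algebras belong to the family
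$$A_n=k\langle x,y\rangle/\big(x^2,\;y^2,\;(xy)^n+(yx)^n\big),$$
where they occur when $n$ is a power of 2. After giving a trace criterion for separable division in section 2, we show in section 3 that an odd parameter can be decreased.

**Theorem 1:**

> If $n\geq3$ is odd then $A_n$ separably divides $A_2\cong kD_8$.

In sections 4 and 5 we show that an even parameter can be increased, at the cost of a tensor factor $\Lambda=kC_2$. This step is quite general.

**Theorem 3:**

> Let $R$ be an algebra over a field of characteristic 2. Let $f,g\in R$ be central non-zero-divisors such that $A=R/f^2R$ and $B=R/f^2gR$ are finite dimensional local symmetric algebras. Then $(A\wr\Sigma)\otimes\Lambda$ separably divides $(B\wr\Sigma)\otimes\Lambda$ for all $c\geq1$ and $\Sigma\le S_c$.

Section 6 combines the two steps, moving from $n=2^{a-2}$ up to $2^{a-2}+1$ and then down to $2$. All of the constructions are explicit. They use characteristic 2 throughout, and we do not settle the question for odd primes.

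## 2 Preliminaries

From now on $k$ is a field of characteristic 2, and unadorned tensor products are over $k$. Algebras are finite dimensional, except for those called $R$ or $T$. We put $\Lambda=k[t]/(t^2)\cong kC_2$. A bimodule is *biprojective* if it is finitely generated and projective on each side.

**Definition** (Separable division [BE11]). We say that $A$ *separably divides* $B$, and write $A\mid B$, if there are biprojective bimodules ${}_AM_B$ and ${}_BN_A$ such that the bimodule $A$ is a direct summand of $M\otimes_BN$. The algebras are *separably equivalent* if $M$ and $N$ can be chosen so that $B$ is also a summand of $N\otimes_AM$.

*Remarks.*

- Separable division is transitive, and it is preserved by tensoring both algebras with a third [Pea17, section 4].
- Taking direct sums of bimodules shows that $A$ and $B$ are separably equivalent exactly when $A\mid B$ and $B\mid A$.
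- If $H\leq G$ are finite groups then $kH\mid kG$, by induction and restriction. If the index is odd then these functors give a separable equivalence.

Let $B$ be a symmetric algebra with a fixed symmetrising form $s_B$. On $\Lambda$ we take the coefficient of $t$, and on a tensor product we take the product form. For a finitely generated projective right $B$-module $V$ we have $\operatorname{End}_B(V)\cong V\otimes_B\operatorname{Hom}_B(V,B)$, and we define the *trace*
$$\operatorname{tr}_V\colon\operatorname{End}_B(V)\longrightarrow k,\qquad v\otimes\xi\mapsto s_B(\xi(v)).$$
It has the usual properties. It satisfies $\operatorname{tr}(\phi\psi)=\operatorname{tr}(\psi\phi)$ for maps $\phi\colon V\to V'$ and $\psi\colon V'\to V$, it is additive on the diagonal blocks of a matrix, and it is multiplicative on tensor products over $k$. If $V$ is an $A$-$B$-bimodule then $\operatorname{tr}_V(a)$ denotes the trace of left multiplication by $a\in A$.

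*Local* algebras are always assumed to have residue field $k$. The socle of a local symmetric algebra $A$ is spanned by a single element $\omega_A$. Every non-zero ideal contains $\omega_A$, and $s_A(\omega_A)\neq0$.

The following criterion is a form of the invertibility of Linckelmann's relatively projective elements [Lin99]. Quantum dimensions play the same role in [CR16].

**Lemma 2.1.** *Let $B$ be symmetric and let ${}_AM_B$ be biprojective. If the form $(a,a')\mapsto\operatorname{tr}_M(aa')$ on $A$ is non-degenerate then $A\mid B$. When $A$ is local and symmetric, this form is non-degenerate if $\operatorname{tr}_M(\omega_A)\neq0$.*

*Proof.* The form makes $A$ a symmetric algebra. Hence $N=\operatorname{Hom}_B(M,B)\cong\operatorname{Hom}_k(M,k)$ is biprojective. By non-degeneracy $A$ embeds in $\operatorname{End}_B(M)$, and
$$M\otimes_BN\cong\operatorname{End}_B(M)=A\oplus A^\perp,$$
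where $A^\perp$ consists of those $e$ with $\operatorname{tr}_M(ea)=0$ for all $a\in A$. The symmetry of the trace shows that $A^\perp$ is a sub-bimodule.

For the last statement, the radical of the form is an ideal that does not contain $\omega_A$. □

We will need an equivariant version, for skew group algebras.

**Lemma 2.2.** *Let a finite group $\Sigma$ act on local symmetric algebras $A$ and $B$, fixing $s_B$. Suppose that $\Sigma$ also acts linearly on a biprojective bimodule ${}_AM_B$, with ${}^\sigma(amb)={}^\sigma a\,{}^\sigma m\,{}^\sigma b$. If $\operatorname{tr}_M(\omega_A)\neq0$ then $A\rtimes\Sigma\mid B\rtimes\Sigma$.*

*Proof.* Put $\tilde A=A\rtimes\Sigma$ and $\tilde B=B\rtimes\Sigma$. Extending $s_B$ by zero on $B\sigma$, for $\sigma\neq1$, gives a symmetrising form on $\tilde B$. Let $\tilde M=\bigoplus_\sigma M\sigma$, with
$$(a\rho)(m\sigma)(b\tau)=(a\cdot{}^\rho m\cdot{}^{\rho\sigma}b)\,\rho\sigma\tau .$$
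This is $\tilde A\otimes_AM$ as a left module and $M\otimes_B\tilde B$ as a right module, so it is biprojective.

Write $1_M=\sum m_i\otimes\xi_i$. The same formula gives $1_{\tilde M}$ if we set $\xi_i(m\sigma)=\xi_i(m)\sigma$. Therefore
$$\operatorname{tr}_{\tilde M}(a\sigma)=\sum_i s_{\tilde B}\big(\xi_i(a\cdot{}^\sigma m_i)\,\sigma\big),$$
which equals $\operatorname{tr}_M(a)$ for $\sigma=1$ and vanishes otherwise. The trace form of $M$ is non-degenerate on $A$, so that of $\tilde M$ is non-degenerate on $\tilde A$. Now apply lemma 2.1. □

For $c\ge1$ and $\Sigma\le S_c$ we write $A\wr\Sigma=A^{\otimes c}\rtimes\Sigma$. Thus $(A\wr\Sigma)\otimes\Lambda=(A^{\otimes c}\otimes\Lambda)\rtimes\Sigma$, where $\Sigma$ acts trivially on $\Lambda$.

## 3 Dihedral algebras

In this section let
$$R=k\langle x,y\rangle/(x^2,y^2),\qquad z=xy+yx.$$
The alternating words in $x$ and $y$ form a basis of $R$. The element $z$ is central, with $zx=xyx$ and $zy=yxy$. Multiplying a non-empty alternating word by $z$ keeps its first letter and increases its length by two. It follows that $z$ is a non-zero-divisor and that $z^n=(xy)^n+(yx)^n$ for $n\geq1$. Hence
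$$A_n=R/z^nR.$$
The next lemma is well known; compare [Rin75].

**Lemma 3.1.** *The algebra $A_n$ is local and symmetric, of dimension $4n$ and Loewy length $2n+1$. Its socle is spanned by $\omega_n=(xy)^n=(yx)^n$. If $n$ is a power of 2 then $A_n\cong kD_{4n}$.*

*Proof.* The ideal $z^nR$ is spanned by $z^n$ and the alternating words of length greater than $2n$. So $A_n$ has a basis consisting of $\omega_n$ and the alternating words of length less than $2n$. Let $s$ be the coefficient of $\omega_n$. For each basis element $v$ there is exactly one basis element $v'$ with $s(vv')\ne0$, and then $s(vv')=s(v'v)=1$. Thus $s$ is a symmetrising form.

The involutions $1+x$ and $1+y$ identify $R$ with the group algebra of the infinite dihedral group. If $h$ is their product then $z=h+h^{-1}$. When $n$ is a power of 2 this gives $z^n=h^{-n}(h^{2n}+1)$, and the last claim follows. □

We use the form $s$ from this proof, so that $s(\omega_n)=1$.

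**Lemma 3.2.** *For odd $n\geq3$ there is a biprojective $A_n$-$A_2$-bimodule $M$ with $\operatorname{tr}_M(\omega_n)=1$.*

*Proof.* Write $n=2j+1$ with $j\geq1$. In $A_n$ put $u=1+z^{j-1}y$, so that $u^2=1$, and
$$w=uxu=x+z^j+z^{2j-1}y.$$
Then $w$ lies in the radical, and
$$w^2=0,\qquad xw=z^jxu,\qquad xw+wx=z^{2j},\qquad xwx=z^{2j}x.$$
Consider the matrices
$$X=\begin{pmatrix}0&x\\x&0\end{pmatrix},\qquad Y=\begin{pmatrix}y&0\\0&w\end{pmatrix}$$
over $A_n$. Both square to zero, and
$$(XY)^2=\begin{pmatrix}z^{2j}xy&0\\0&zxw\end{pmatrix},\qquad (YX)^2=\begin{pmatrix}z^{2j}yx&0\\0&zwx\end{pmatrix}.$$
The sum of these two matrices is $z^{2j+1}$ times the identity, which is zero. So the free left module $M=A_n\oplus A_n$ of row vectors becomes an $A_n$-$A_2$-bimodule, with the generators of $A_2$ acting on the right as $X$ and $Y$.

We next show that $M$ is free over $A_2$. The socle element $\omega_2$ acts as
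$$(XY)^2=\begin{pmatrix}\omega_n&0\\0&z^{j+1}xu\end{pmatrix}.$$
The left ideal $A_nz^{j+1}x$ has as a basis the alternating words that end in $x$ and have length between $2j+3$ and $4j+2$. There are $2j$ of these. Since $u$ is a unit, we get $\dim M\omega_2=1+2j=n$. Choose $n$ elements of $M$ whose products with $\omega_2$ are linearly independent. They define a homomorphism $(A_2)^n\to M$ that is injective on the socle, and hence injective. Both sides have dimension $8n$, so it is an isomorphism.

It remains to compute the trace. Write $\bar a\in k$ for the residue of $a\in A_n$, and define
$$\xi_i\colon M\to A_2,\qquad (a_1,a_2)\mapsto\bar a_i\,\omega_2\qquad(i=1,2).$$
These maps are $A_2$-linear because the entries of $X$ and $Y$ lie in the radical. The elements $m_1=(1,0)$ and $m_2=(0,z^{j-1}y)$ satisfy
$$m_1\omega_2=(\omega_n,0),\qquad m_2\omega_2=(0,z^{2j}yxu)=(0,\omega_n).$$
Left multiplication by $\omega_n$ is therefore $m_1\otimes\xi_1+m_2\otimes\xi_2$. As $\xi_1(m_1)=\omega_2$ and $\xi_2(m_2)=0$, its trace is $1$. □

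Together with lemma 2.1 this proves our first theorem.

**Theorem 1:**

> If $n\geq3$ is odd then $A_n$ separably divides $A_2\cong kD_8$.

**Corollary.** *If $n\geq3$ is odd and $\Sigma\le S_c$ then $(A_n\wr\Sigma)\otimes\Lambda\mid(A_2\wr\Sigma)\otimes\Lambda$.*

*Proof.* Apply lemma 2.2 to $M^{\otimes c}\otimes\Lambda$, on which $\omega_n^{\otimes c}\otimes t$ has trace $1$. □

## 4  Differential modules

The aim of this section is to turn a first order deformation of a bimodule into a separable division. We begin by fixing some language; see [ABI07] for background.

**Definition** (Differential module). A *differential $B$-module* is a finitely generated projective $B$-module with an endomorphism $d$ of square zero. A *chain map* is a $B$-linear map commuting with $d$. It is *null-homotopic* if it has the form $d\kappa+\kappa d$ with $\kappa$ a $B$-linear map. A *contraction* is a $B$-linear $\kappa$ with $d\kappa+\kappa d=1$.

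*Remarks.* The following facts hold just as they do for complexes. No signs are needed in characteristic 2.

- The *cone* of a chain map $\phi\colon V\to U$ is $U\oplus V$ with differential $\left(\begin{smallmatrix}d&\phi\\0&d\end{smallmatrix}\right)$. It is contractible if and only if $\phi$ is a homotopy equivalence.
- A tensor product over $k$ carries the differential $d\otimes1+1\otimes d$. Tensor products of homotopy equivalences are homotopy equivalences.
- Over a symmetric algebra, a null-homotopic endomorphism has trace zero.

**Lemma 4.1.** *Let $V$ be a differential $B$-module with a contraction $\kappa$, and let $t$ act on $V$ as $d$. Then $V$ is projective over $B\otimes\Lambda$. If $B$ is symmetric and $e\colon V\to V$ is a chain map, then the trace of $e$ over $B\otimes\Lambda$ equals the trace of $\kappa e$ over $B$.*

*Proof.* Let $\pi\colon V\otimes\Lambda\to V$ be the action map, and put $\iota(v)=\kappa dv\otimes1+\kappa v\otimes t$. Both maps are $B\otimes\Lambda$-linear and $\pi\iota=1$, so $V$ is projective. The trace of $e$ equals that of $\iota e\pi=\kappa de\otimes1+\kappa e\otimes t$, and the formula follows. □

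Let $k[\varepsilon]$ denote the ring of dual numbers, and put $B[\varepsilon]=B\otimes k[\varepsilon]$. In this section and the next, a bar denotes reduction modulo $\varepsilon$.

**Definition** (Variation). Let $B$ be symmetric, and let $E$ be a finitely generated projective right $B[\varepsilon]$-module with commuting endomorphisms $d$ and $r$. Choose an identification $E=\bar E\otimes k[\varepsilon]$ lifting the identity of $\bar E$, and write $d=\bar d+\dot d\varepsilon$. The *variation* of $d$ at $r$ is
$$\theta_E(r)=\operatorname{tr}_{\bar E}(\bar r\dot d).$$

*Remarks.*

- Another identification changes $\dot d$ by $\bar d\eta+\eta\bar d$ for some $\eta\in\operatorname{End}_B(\bar E)$. Since $\bar r$ commutes with $\bar d$, this does not change $\theta_E(r)$.
- The variation is additive on short exact sequences compatible with $d$ and $r$. Indeed, such a sequence splits over $B[\varepsilon]$, and then $\bar r$ and $\dot d$ are block triangular.

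**Theorem 2:**

> Let $A$ and $B$ be local symmetric algebras. Let $E$ be an $A$-$B[\varepsilon]$-bimodule with a bimodule endomorphism $d$ of square zero. Suppose that
>
> (a) $E$ is finitely generated and projective over $B[\varepsilon]$;
>
> (b) $\bar E$ is projective over $A$;
>
> (c) $\theta_E(\omega_A)\neq0$.
>
> Then $(A\wr\Sigma)\otimes\Lambda\mid(B\wr\Sigma)\otimes\Lambda$ for all $c\geq1$ and $\Sigma\leq S_c$.

We will construct two biprojective bimodules on which the socle element has different traces. They are modelled on Carlson's modules $L_\zeta$ [Car84], with tensor powers in the role of the Evens norm [Eve63].

*Proof.* Let $C=k[\varepsilon,\alpha,\beta]/(\varepsilon^2,\alpha^2,\beta^2)$, with radical $\mathfrak m$. As $E$ is free over $k[\varepsilon]$, applying $E\otimes_{k[\varepsilon]}-$ to $0\to\mathfrak m\to C\to k\to0$ gives an exact sequence of $A$-$B$-bimodules
$$0\longrightarrow V\longrightarrow F\longrightarrow U\longrightarrow0,\qquad U=\bar E.$$
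Each term carries two commuting bimodule endomorphisms of square zero,
$$d_l=\alpha,\qquad d_r=d+\beta .$$
The operator $\partial/\partial\alpha$ is a contraction of $(F,d_l)$, and $\partial/\partial\beta$ is a contraction of $(F,d_r)$.

Taking the coefficient of one of the monomials $\varepsilon$, $\alpha$, $\beta$ defines a $C$-linear map $\mathfrak m\to k$. We obtain bimodule maps
$$\phi_\varepsilon,\ \phi_\alpha,\ \phi_\beta\colon V\longrightarrow U,$$
each commuting with both $d_l$ and $d_r$.

*The left structure.* By (b) there is an $A$-linear section of $E\to U$. It identifies $E$ with $U\otimes k[\varepsilon]$ as an $A\otimes k[\varepsilon]$-module. Then $V=U\otimes\mathfrak m$ is projective over $A$, and $F=V\oplus(U\otimes1)$. In this decomposition $(F,d_l)$ is the cone of
$$\psi_l\colon U\to V,\qquad v\mapsto v\otimes\alpha.$$
So $\psi_l$ is a homotopy equivalence of differential left $A$-modules, and
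$$\phi_\alpha\psi_l=1,\qquad\phi_\varepsilon\psi_l=0.\tag{1}$$

*The right structure.* Now identify $E$ with $U\otimes k[\varepsilon]$ as a right $B[\varepsilon]$-module instead. Then $V=U\otimes\mathfrak m$ is projective over $B$, and $(F,d_r)$ is the cone of
$$\psi_r\colon U\to V,\qquad v\mapsto\dot dv\otimes\varepsilon+v\otimes\beta.$$
So $\psi_r$ is a homotopy equivalence of differential right $B$-modules, and
$$\phi_\beta\psi_r=1,\qquad\phi_\varepsilon\psi_r=\dot d.\tag{2}$$

*The two bimodules.* Extend $d_l$ and $d_r$ to $U^{\otimes c}$ and $V^{\otimes c}$ by summing over the tensor factors. Write $\Phi_\bullet=\phi_\bullet^{\otimes c}$ and $\Psi_\bullet=\psi_\bullet^{\otimes c}$. On $U^{\otimes c}\oplus V^{\otimes c}$ define
$$t_i=\begin{pmatrix}d_l&\Phi_\alpha+i\Phi_\varepsilon\\0&d_l\end{pmatrix}\quad(i=0,1),\qquad t'=\begin{pmatrix}d_r&\Phi_\beta\\0&d_r\end{pmatrix}.$$
These are $A^{\otimes c}$-$B^{\otimes c}$-bimodule maps of square zero, and each $t_i$ commutes with $t'$. Letting $t$ act on the left as $t_i$ and on the right as $t'$ gives an $(A^{\otimes c}\otimes\Lambda)$-$(B^{\otimes c}\otimes\Lambda)$-bimodule $M_i$. All three operators commute with permutations of the tensor factors, so $\Sigma$ acts on $M_i$ as required in lemma 2.2.

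By (1) and (2) we have
$$(\Phi_\alpha+i\Phi_\varepsilon)\Psi_l=1,\qquad\Phi_\beta\Psi_r=1.$$
As $\Psi_l$ and $\Psi_r$ are homotopy equivalences, so are $\Phi_\alpha+i\Phi_\varepsilon$ over $A^{\otimes c}$ and $\Phi_\beta$ over $B^{\otimes c}$. Their cones $(M_i,t_i)$ and $(M_i,t')$ are therefore contractible. By lemma 4.1, applied on each side, $M_i$ is biprojective.

*The traces.* The right modules $M_0$ and $M_1$ are equal. Choose a $B^{\otimes c}$-linear contraction $\kappa$ for $t'$, and let $\kappa'\colon U^{\otimes c}\to V^{\otimes c}$ be its lower left entry. The first column of the equation $t'\kappa+\kappa t'=1$ says that $\kappa'$ is a chain map and that $\Phi_\beta\kappa'$ is homotopic to the identity. Hence $\kappa'$ is homotopic to $\Psi_r$.

Put $\omega=\omega_A^{\otimes c}$, so that $\omega\otimes t$ spans the socle of $A^{\otimes c}\otimes\Lambda$. Lemma 4.1 and (2) give
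$$\begin{aligned}
\operatorname{tr}_{M_1}(\omega\otimes t)-\operatorname{tr}_{M_0}(\omega\otimes t)
&=\operatorname{tr}\big(\kappa\,\omega\,(t_1-t_0)\big)\\
&=\operatorname{tr}(\omega\,\Phi_\varepsilon\kappa')\\
&=\operatorname{tr}(\omega\,\Phi_\varepsilon\Psi_r)\\
&=\operatorname{tr}\big((\omega_A\dot d)^{\otimes c}\big)=\theta_E(\omega_A)^c,
\end{aligned}$$
where the traces on the right are over $B^{\otimes c}$. This is non-zero by (c). So lemma 2.2 applies to at least one of $M_0$ and $M_1$. □

## 5  Central quotients

We now produce a bimodule satisfying the hypotheses of theorem 2. Throughout this section $R$ is any $k$-algebra, and $f,g\in R$ are central non-zero-divisors such that
$$A=R/f^2R,\qquad B=R/f^2gR$$
are finite dimensional local symmetric algebras. The starting point is a factorisation of $f^2$, in the spirit of [Eis80].

In $B[\varepsilon]$ consider the central elements $\lambda=f+\varepsilon$ and $\mu=\lambda g$. They satisfy
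$$\lambda^2=f^2,\qquad\lambda\mu=0,\qquad\mu^2=0.$$
Let $T=R\otimes k[d]/(d^2)$. Let $K_0$ and $K_1$ be two copies of $B[\varepsilon]$, made into $T$-$B[\varepsilon]$-bimodules as follows: $R$ acts on both by left multiplication, while $d$ acts as $0$ on $K_0$ and as $\mu$ on $K_1$. The relations above show that
$$K_1\xrightarrow{\ \lambda\ }K_0\qquad\text{and}\qquad K_0\xrightarrow{\ \lambda+\mu\ }K_1$$
are bimodule maps, and that both composites are multiplication by $f^2$.

Let $L=T\otimes B[\varepsilon]$ be the free bimodule of rank one, and let $\pi\colon L\to K_0$ be the surjection with $\pi(1\otimes1)=1$. Define
$$P=L/f^2L,\qquad G=\frac{K_1\oplus L}{\big\{\big((\lambda+\mu)\pi(l),\,f^2l\big): l\in L\big\}},$$
and write $[b,l]$ for the class of $(b,l)$ in $G$. Multiplication by $f^2$ is injective on $L$, so there is an exact sequence
$$0\longrightarrow K_1\longrightarrow G\overset{\rho}{\longrightarrow}P\longrightarrow0,\tag{3}$$
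where $\rho$ is induced by the second projection. The rule $[b,l]\mapsto\lambda b+\pi(l)$ gives a well-defined surjection $G\to K_0$. Let $E$ be its kernel:
$$0\longrightarrow E\longrightarrow G\longrightarrow K_0\longrightarrow0.\tag{4}$$

**Lemma 5.1.** *The element $f^2$ annihilates $E$ on the left, so that $E$ is an $A$-$B[\varepsilon]$-bimodule. It is finitely generated and projective over $B[\varepsilon]$, and $\theta_E(\omega_A)\ne0$.*

*Proof.* If $[b,l]\in E$ then $\pi(l)=\lambda b$, and so
$$f^2[b,l]=\big[(\lambda+\mu)\lambda b,\,f^2l\big]=\big[(\lambda+\mu)\pi(l),\,f^2l\big]=0.$$
The modules $K_0$, $K_1$ and $P=A\otimes k[d]/(d^2)\otimes B[\varepsilon]$ are free of finite rank over $B[\varepsilon]$. Hence (3) and (4) split as sequences of right modules, and $E$ is finitely generated and projective.

Choose $r\in R$ lifting $\omega_A$. By additivity,
$$\theta_E(r)=\theta_{K_1}(r)+\theta_P(r)-\theta_{K_0}(r).$$
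With the obvious identifications we have $\dot d=0$ on $P$ and on $K_0$. On $K_1$ we have $d=fg+g\varepsilon$, so $\dot d=g$. Therefore $\theta_E(r)=s_B(rg)$.

Multiplication by $g$ induces an injective $R$-$R$-bimodule map $A\to B$. So $rg$ spans a one dimensional ideal of $B$, which must be the socle. Hence $s_B(rg)\neq0$. □

**Lemma 5.2.** *The left $A$-module $\bar E$ is projective.*

*Proof.* The sequences (3) and (4) remain exact modulo $\varepsilon$, since they split over $B[\varepsilon]$. Thus $\bar E$ consists of the classes $[b,l]\in\bar G$ with $fb=\pi(l)$, and $[b,0]=0$ only if $b=0$ in $B$.

Let $e=[1,f\otimes1]\in\bar E$. The defining relation $[f+fg,\,f^2\otimes1]=0$ gives
$$fe=[f,\,f^2\otimes1]=[fg,0].$$
We claim that the sequence of left $A$-modules
$$0\longrightarrow A\overset{\gamma}{\longrightarrow}\bar E\oplus A\overset{\delta}{\longrightarrow}\bar P\longrightarrow0$$
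is exact, where $\gamma(a)=(ae,af)$ and $\delta(v,a)=\rho(v)+a\otimes1$. Certainly $\delta\gamma=0$.

Suppose that $\gamma(a)=0$. Since $af=0$ in $A$, the element $a$ is represented by $rf$ for some $r\in R$. Then $0=ae=[rfg,0]$, so $rfg\in f^2gR$. Hence $r\in fR$ and $a=0$. Thus $\gamma$ is injective.

Given $l\in\bar L$, choose $r\in R$ lifting $\pi(l)\in B$, and let $a$ be the image of $r$ in $A$. Then $v=[0,\,l+r\otimes1]$ lies in $\bar E$, and $\delta(v,a)$ is the class of $l$. Thus $\delta$ is surjective.

Finally (3) and (4) give $\dim\bar E=\dim\bar P$, which proves the claim. As $\bar P$ is a free $A$-module, the sequence splits and $\bar E$ is projective. □

These two lemmas verify all of the hypotheses of theorem 2, and we have proved the following.

**Theorem 3:**

> Let $R$ be an algebra over a field of characteristic 2. Let $f,g\in R$ be central non-zero-divisors such that $A=R/f^2R$ and $B=R/f^2gR$ are finite dimensional local symmetric algebras. Then $(A\wr\Sigma)\otimes\Lambda$ separably divides $(B\wr\Sigma)\otimes\Lambda$ for all $c\geq1$ and $\Sigma\le S_c$.

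## 6  Examples of equivalence

We can now answer the question from the introduction.

**Theorem 4:**

> Let $k$ be a field of characteristic 2, let $c\geq 1$ and let $\Sigma$ be a subgroup of $S_c$. The group algebras
> $$k\big[(D_{2^a}\wr\Sigma)\times C_2\big],\qquad a\geq 3,$$
> are pairwise separably equivalent. In particular this holds for the algebras $k[D_{2^a}\times C_2]$, $a\geq3$.

*Proof.* Put $\Gamma_n=(A_n\wr\Sigma)\otimes\Lambda$ and $m=2^{a-2}$. By lemma 3.1 the group algebra in the statement is $\Gamma_m$. It is enough to establish the divisions
$$\Gamma_2\mid\Gamma_m\mid\Gamma_{m+1}\mid\Gamma_2 .$$
The first holds because $D_8$ is a subgroup of $D_{2^a}$. Since $m$ is even, the second is theorem 3 for the algebra $R$ of section 3, with $f=z^{m/2}$ and $g=z$. Since $m+1$ is odd and at least 3, the third is the corollary to theorem 1. □

The groups in this theorem occur with odd index in orthogonal and symmetric groups. For the orthogonal groups this is part of the description of Sylow 2-subgroups by Carter and Fong [CF64], and we include the short count that is needed.

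**Theorem 5:**

> Let $k$ be a field of characteristic 2. For every $c\geq1$ and every odd prime power $q$, the algebras $kO_{2c+1}(q)$ and $kS_{4c+2}$ are separably equivalent.

*Proof.* Write $n_2$ for the 2-part of an integer $n$, and let $2^a=(q^2-1)_2$, so that $a\geq3$. Choose the sign $\eta$ with $q\equiv\eta\pmod4$. The group $O_2^\eta(q)$ is dihedral of order $2(q-\eta)$, so it contains $D_{2^a}$. By considering the orthogonal sum of a line and $c$ planes of this type, we see that $O_{2c+1}(q)$ contains $(D_{2^a}\wr S_c)\times C_2$. Now
$$|O_{2c+1}(q)|=2q^{c^2}\prod_{i=1}^c(q^{2i}-1)\qquad\text{and}\qquad(q^{2i}-1)_2=2^a\,i_2 .$$
The 2-part of the order is therefore $2^{ac+1}(c!)_2$, and this subgroup has odd index.

Similarly $S_{4c+2}$ contains $(D_8\wr S_c)\times C_2$. The index is odd because $((4c+2)!)_2=2^{3c+1}(c!)_2$. Each of the two group algebras is thus separably equivalent to one of the algebras in theorem 4, with $\Sigma=S_c$. □

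*Remark.* For $a\neq b$, the group algebras of $D_{2^a}\times C_2$ and $D_{2^b}\times C_2$ are not separably equivalent over a complete discrete valuation ring of characteristic zero and residue characteristic 2, by [Li25, theorem 1.3]. So separable equivalence of blocks over such a ring is strictly finer than separable equivalence over its residue field.

All of our examples have complexity at least 3, and they say nothing about cyclic groups or about odd primes. For $p=2$, the following corollaries record how much information a separable equivalence can lose.

**Corollary.** *For every $r\geq3$ there are infinitely many 2-groups of 2-rank $r$ whose group algebras over $k$ are separably equivalent. Their orders, exponents, nilpotency classes and numbers of conjugacy classes are all unbounded.*

*Proof.* Take $D_{2^a}\times C_2^{\,r-2}$ for $a\geq3$. This group has exponent $2^{a-1}$, class $a-1$ and $2^{r-2}(2^{a-2}+3)$ conjugacy classes. □

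**Corollary.** *For every $N$ there are $N$ finite 2-groups of the same order whose group algebras over $k$ are separably equivalent and pairwise non-isomorphic.*

*Proof.* Take $D_{2^a}\times D_{2^b}\times C_2$ with $3\leq a\leq b$ and $a+b=2N+4$. Applying theorem 4 to each dihedral factor in turn shows that all of the group algebras are separably equivalent to $k[D_8\times D_8\times C_2]$. Their Loewy lengths $2^{a-1}+2^{b-1}+2$ are distinct. □

**Corollary.** *Let $k$ be algebraically closed of characteristic 2. All blocks of finite groups over $k$ having a defect group of the form $D_{2^a}\times C_2$, with $a\geq3$, lie in a single separable equivalence class. This class contains infinitely many Morita equivalence classes of blocks, with unbounded defects, Cartan invariants and Loewy lengths.*

*Proof.* A block is separably equivalent to the group algebra of its defect group [Lin11b], so the first statement follows from theorem 4. The algebra $k[D_{2^a}\times C_2]$ is itself a block, with defect $a+1$, Cartan invariant $2^{a+1}$ and Loewy length $2^{a-1}+2$. □
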